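\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\title{The spectrum of Hankel operators associated with indeterminate moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg and Szwarc attached to every indeterminate Hamburger moment sequence a positive self-adjoint Hankel operator in $\ell^2$. It has discrete spectrum $\la_0\le\la_1\le\cdots$. We study the direct and the inverse spectral problem for this operator.

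For every indeterminate problem we prove that $\la_n$ is asymptotic to the squared distance in $L^2(\mu)$ from $x^n$ to the span of the higher powers, and that $\la_{n+1}/(n^2\la_n)\to\infty$. We also show that the order of the moment problem equals $\limsup 2n\log n/\log\la_n$.

Conversely, we construct indeterminate moment problems with exactly prescribed eigenvalues. In particular, if $(\ell_{n+1}/\ell_n)^{1/2}$ is convex, then $(\ell_n)$ is such a spectrum from some index on if and only if $\ell_{n+1}/(n^2\ell_n)\to\infty$. For Stieltjes problems the threshold is $n^4$.
\end{abstract}

\section{Introduction}

Throughout the paper $\mu$ is a positive measure on $\R$ with infinite support and finite moments
$$
m_n=\int_{-\infty}^\infty x^n\,d\mu(x),\quad n=0,1,\ldots.
$$
The Hankel matrix $(m_{k+l})$ defines the positive form
$$
Q(g,h)=\sum_{k,l=0}^\infty m_{k+l}g_k\overline{h_l}
$$
on the finitely supported sequences in $\ell^2$. The unit vectors of $\ell^2$ are written $e_0,e_1,\ldots$. The letter $C$ stands for a positive constant which may change from line to line. It is absolute unless something else is said.

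Yafaev \cite{Y} proved that $Q$ is closable when $m_n\to0$. Berg and Szwarc \cite{B:S3} found that it is also closable when $\mu$ is indeterminate or has finite index of determinacy. In \cite{B:S4} they described the domain and the action of the self-adjoint operator $H$ belonging to the closure. Our subject is the spectrum of $H$ in the indeterminate case.

The possible spectra of bounded self-adjoint Hankel operators were determined by Megretskii, Peller and Treil \cite{M:P:T}. Inverse problems for positive Hankel operators are solved in \cite{G:P} and, for classes of unbounded integral operators, in \cite{P:T}. These results do not cover the indeterminate case, in which no $e_k$ lies in the domain of $H$.

In that case $H^{-1}$ is of trace class. We list the eigenvalues of $H$, with multiplicity, as
$$
0<\la_0\le\la_1\le\cdots.
$$
By \cite[Section 4]{B:S1} and \cite[Theorem 4.1]{B:S4}, $\la_n$ is the limit as $N\to\infty$ of the eigenvalue with the same index of the section $(m_{k+l})_{k,l=0}^N$. Berg, Chen and Ismail \cite{B:C:I} showed that positivity of this limit for $n=0$ characterizes indeterminacy. The best general result about large $n$ that we know of is the following.

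\begin{thm}\label{thm:BS} {\rm Berg and Szwarc \cite[Theorem 4.4]{B:S1}}.
For an indeterminate moment sequence, $\la_n^{1/n}/n^2\to\infty$.
\end{thm}

For a finite section there are also bounds for quotients of eigenvalues, due to Beckermann and Townsend \cite{B:T}, but they degenerate as $N\to\infty$.

We shall compare $\la_n$ with
\begin{equation}\label{eq:rn}
r_n=\inf\left\{\int|x^np(x)|^2\,d\mu(x): p\in\C[x],\ p(0)=1\right\}
=\lim_{N\to\infty}\frac{\det(m_{k+l})_{k,l=n}^N}{\det(m_{k+l})_{k,l=n+1}^N}.
\end{equation}
This is the largest mass that a measure with the shifted moments $(m_{k+2n})_{k\ge0}$ can have at the origin. Recall that the {\it order} of an indeterminate problem is the common order of the entire functions in its Nevanlinna matrix.

\begin{thm}\label{thm:direct} The following holds for every indeterminate moment sequence.

(i) $\la_n/r_n\to1$, and orthonormal eigenvectors $\varphi_n$ of $H$ can be chosen so that $\|\varphi_n-e_n\|\to0$.

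(ii) $\la_{n+1}/\la_n\ge C^{-1}\la_n^{1/n}$ for large $n$. In particular
$$
\lim_{n\to\infty}\frac{\la_{n+1}}{n^2\la_n}=\infty,
$$
and all but finitely many eigenvalues are simple.

(iii) For large $n$ and all $N\ge n$,
$$
\frac{\la_N^{1/(2N)}}{N}\ge C^{-1}\,\frac{\la_n^{1/(2n)}}{n}.
$$

(iv) The order of the moment problem equals $\displaystyle\limsup_{n\to\infty}\frac{2n\log n}{\log\la_n}$.
\end{thm}

Liv\v{s}ic \cite{L} proved that the order is at least $\limsup 2n\log n/\log m_{2n}$, and Pruckner, Romanov and Woracek \cite{P:R:W} showed that this inequality can be strict. By (iv) it becomes an identity when the diagonal entries of the Hankel matrix are replaced by its eigenvalues. A different expression for the order, in terms of the diagonal of $H^{-1}$, is given in \cite{B:S2}.

For the inverse problem we call a sequence $(\ell_n)$ of positive numbers {\it realizable} if there is an indeterminate moment sequence with $\la_n=\ell_n$ for all large $n$.

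\begin{thm}\label{thm:inverse} Let $\ell_n>0$ and $\rho_n=(\ell_n/\ell_{n-1})^{1/2}$.

(i) Assume that $\rho_n=\sigma_n\theta_n$ for large $n$, where $(\sigma_n)$ is convex with $\sigma_n/n\to\infty$ and $(\theta_n)$ is positive and non-decreasing. Then $(\ell_n)$ is realizable, and the measure can be chosen symmetric.

(ii) If $(\rho_n)$ is convex for large $n$, then $(\ell_n)$ is realizable if and only if $\ell_{n+1}/(n^2\ell_n)\to\infty$.
\end{thm}

For instance, every sequence with $\ell_{n+1}\ell_{n-1}\ge(1+\alpha/n)\ell_n^2$ for some $\alpha>2$ is realizable, and this fails for $\alpha=2$. If the quotients $\rho_n$ are large from the start, then all eigenvalues can be prescribed, see Theorem~\ref{thm:exact}. Some regularity is needed in (ii), by Remark~\ref{thm:irreg}, and we do not characterize the realizable sequences without any regularity assumption.

Section 2 contains background material and a lemma about triangular matrices. The remaining sections are organized as follows:
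\begin{itemize}
\item Section 3: proof of Theorem~\ref{thm:direct}.
\item Section 4: construction of indeterminate problems with prescribed $(r_n)$.
\item Section 5: proof of Theorem~\ref{thm:inverse}, its consequences, and the Stieltjes case.
\end{itemize}

The direct results rest on one lemma about polynomials, which we prove now. It says that if a polynomial divisible by $z^n$ is large somewhere near the origin, then it can be exchanged for one with a large $n$'th coefficient, at almost no cost on the real line.

\begin{lem}\label{thm:key} Let $h\ne0$ be a polynomial divisible by $z^n$, $n\ge1$, and define $R>0$ by $\max_{|z|=R}|h(z)|=1$. There are a number $\tau>0$ and a polynomial $F(z)=az^n+O(z^{n+1})$ such that
\begin{equation}\label{eq:type}
|h(z)|\le e^{3\tau|z|},\quad z\in\C,
\end{equation}
and
$$
|F(x)|^2\le1+|h(x)|^2,\quad x\in\R,\qquad |a|^{1/n}\ge C^{-1}\max(1/R,\tau/n).
$$
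\end{lem}

\begin{proof} After a dilation we have $R=1$. Let $z_j$ be the zeros of $1+h(z)\overline{h(\bar z)}$ in the lower half-plane, and put
$$
\Omega(z)=\prod_j(1-z/z_j),\qquad t_j=\im(1/z_j),\qquad \tau=\sum_jt_j.
$$
Then $|\Omega|^2=1+|h|^2$ on $\R$. Since $|h|<1$ in the open unit disc, we have $|z_j|\ge1$ and $0<t_j\le1$.

In the upper half-plane $v=\log|\Omega|$ is the Poisson integral of its non-negative boundary values. Hence $v(iy)/y$ decreases in $y$, and its limit at $0$ is $\partial_yv(0)=\tau$. Thus $v(iy)\le\tau y$. Comparison of Poisson kernels gives $v(x+iy)\le3v(iy)$ for $|x|\le y$, and $v(x+iy)$ increases with $y$. So for $\im z\ge0$ the maximum principle yields
$$
\max(|h(z)|,|h(\bar z)|)\le|\Omega(z)|\le|\Omega(\re z+i|z|)|\le e^{3\tau|z|},
$$
which is \eqref{eq:type}.

Assume first that $\tau\ge2n$. As $t_j\le1\le\tau/(2n)$, we can choose successively $n$ disjoint sets of indices $I_1,\ldots,I_n$ with $\tau/(2n)\le\sum_{j\in I_k}t_j\le\tau/n$. The functions
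$$
B_k(z)=\prod_{j\in I_k}\frac{1-z/\overline{z_j}}{1-z/z_j}
$$
are unimodular on $\R$, and $B_k(0)=1$, $B_k'(0)=2i\sum_{j\in I_k}t_j$. Therefore
$$
F=\Omega\prod_{k=1}^n\frac{1-B_k}{2}
$$
is a polynomial divisible by $z^n$, with $|F|\le|\Omega|$ on $\R$ and $|a|\ge(\tau/(2n))^n$.

Assume next that $\tau<2n$, so that $|h|\le e^{48n}$ for $|z|\le8$. Let $w_1,\ldots,w_k$ be the zeros of $h$ in $|z|\le2$, with multiplicity, and let $h_1=h/\prod_j(z-w_j)$. Then $|h_1|\le M:=e^{48n}6^{-k}$ for $|z|\le8$, while $|h_1(z_0)|\ge3^{-k}$ at some point $z_0$ with $|z_0|=1$. Consequently $2^k\le e^{48n}$ and $M\ge3^{-k}\ge e^{-96n}$.

The function $\log(M/|h_1|)$ is non-negative and harmonic for $|z|<2$, and it is at most $48n$ at $z_0$. By Harnack's inequality it is at most $144n$ at $0$, so $|h_1(0)|\ge e^{-240n}$. Finally, $|x^nh_1(x)|\le e^{51n}$ for $|x|\le8$. For $|x|\ge8$ we have $|x^nh_1(x)|\le|h(x)|$, because $n$ of the $w_j$ vanish. Hence $F=e^{-51n}z^nh_1$ has the required properties.
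\end{proof}

\section{Preliminaries}

Let $\mu$ be indeterminate, with orthonormal polynomials $(P_n)$. We use the following classical facts, cf.\ \cite{Ak}. The closure $\E$ of the polynomials in $L^2(\mu)$ is a Hilbert space of entire functions. Its norm and inner product are written $\|\cdot\|$ and $(\cdot,\cdot)$. Convergence in $\E$ implies locally uniform convergence, and for any orthonormal basis $(f_n)$ of $\E$,
$$
\sum_{n=0}^\infty|f_n(z)|^2=P(z)^2:=\sum_{n=0}^\infty|P_n(z)|^2.
$$
By a theorem of M.~Riesz, for each $\eps>0$ there is $C_\eps$ with $P(z)\le C_\eps e^{\eps|z|}$. By \cite{B:P}, the order of $P$ equals the order of the moment problem. Conversely, a measure for which $P(i)<\infty$ is indeterminate.

If $f\in\E$ and $f(w)=0$, then $f/(z-w)\in\E$. Indeed, if polynomials $p_k$ tend to $f$ in $\E$, then $(p_k-p_k(w))/(z-w)$ converges uniformly for $|z-w|\le1$, and in $L^2(\mu)$ outside this disc.

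Theorem 4.1 of \cite{B:S4} states that
\begin{equation}\label{eq:TT}
H^{-1}=TT^*,
\end{equation}
where the columns of the Hilbert--Schmidt matrix $T$ are the Taylor coefficients of $P_0,P_1,\ldots$. A change of orthonormal basis in $\E$ multiplies $T$ from the right by a unitary operator. So \eqref{eq:TT} holds for every orthonormal basis, and $\la_n=s_n^{-2}$, where $s_0\ge s_1\ge\cdots$ are the singular values of $T$.

We use a basis for which $T$ is lower triangular. Let $\E_n$ be the space of functions in $\E$ that vanish to order at least $n$ at $0$. The polynomials divisible by $z^n$ are dense in $\E_n$, since Taylor coefficients are continuous functionals. The unit vectors
\begin{equation}\label{eq:fn}
f_n(z)=c_nz^ng_n(z)\in\E_n\ominus\E_{n+1},\qquad c_n>0,\quad g_n(0)=1,
\end{equation}
form an orthonormal basis of $\E$. The number $c_n$ is the norm of the $n$'th Taylor coefficient as a functional on $\E_n$, so $c_n=r_n^{-1/2}$. We put
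$$
\La_n=r_n^{1/(2n)}=c_n^{-1/n},\quad n\ge1.
$$
Cauchy's inequality on $|z|=n/\eps$ gives $c_n\le C_\eps(e\eps/n)^n$. Hence
\begin{equation}\label{eq:Riesz}
\La_n/n\to\infty.
\end{equation}

\begin{lem}\label{thm:tri} Let $c_n>0$ satisfy $c_{n+1}/c_n\to0$, and let $g_n$ be entire functions with $g_n(0)=1$ and
$$
\eta_n:=\max_{|z|\le2}|g_n(z)-1|\to0.
$$
Put $\zeta_n=\sum_{j<n}2^{j-n}\eta_j$. Let $G$ be the matrix whose $n$'th column consists of the Taylor coefficients of $z^ng_n$, and let $T=G\diag(c_n)$.

Then $G-I$ is compact of norm at most $\sup\eta_n$, $G$ is invertible, and the singular values of $T$ satisfy
\begin{equation}\label{eq:sing}
s_n^2\le\sum_{k\ge n}c_k^2(1+\eta_k^2),\qquad
s_n^{-2}\le\sum_{k\le n}c_k^{-2}\left(1+\|G^{-1}\|^2\zeta_k^2\right).
\end{equation}
In particular $s_n/c_n\to1$. Orthonormal eigenvectors $\varphi_n$ of $TT^*$ for the eigenvalues $s_n^2$ can be chosen so that $\|\varphi_n-e_n\|\to0$.
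\end{lem}

\begin{proof} The matrix $L=G-I$ is strictly lower triangular, and $|L_{n+d,n}|\le2^{-d}\eta_n$ for $d\ge1$. Summing over the subdiagonals, we see that $L$ is compact with $\|L\|\le\sup\eta_n$. Being triangular with unit diagonal, $G$ is injective, and hence invertible.

The number $s_n$ is at most the Hilbert--Schmidt norm of $T$ on the closed span of $e_n,e_{n+1},\ldots$. This gives the first inequality in \eqref{eq:sing}.

Next, $s_n\ge\|T_n^{-1}\|^{-1}$, where $T_n$ is the leading section of $T$ of size $n+1$. Row $k$ of $T_n^{-1}$ is $c_k^{-1}$ times row $k$ of $G^{-1}=I-LG^{-1}$. Row $k$ of $L$ has norm at most $\zeta_k$, and $LG^{-1}$ is strictly lower triangular. So the Hilbert--Schmidt norm of $T_n^{-1}$ gives the second inequality. Since $\eta_n$, $\zeta_n$ and $c_{n+1}/c_n$ tend to $0$, we get $s_n/c_n\to1$.

Let $D=\diag(c_n)$. The vector $\psi_n=DG^*\varphi_n/s_n$ has norm $1$, and $G^{-1}\varphi_n=D\psi_n/s_n$. Moreover,
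$$
s_n/\min_{k<n}c_k\to0,\qquad \max_{k>n}c_k/s_n\to0.
$$
Thus the part of $G^*\varphi_n$ with indices below $n$ and the part of $G^{-1}\varphi_n$ with indices above $n$ both tend to $0$ in norm. The same is true of the corresponding parts of $\varphi_n$, because $\varphi_n\to0$ weakly and $G^*-I$, $G^{-1}-I$ are compact. It remains to choose the phases so that the $n$'th coordinate of $\varphi_n$ is non-negative.
\end{proof}

\section{The eigenvalues in the indeterminate case}

Multiplying $\mu$ by a constant multiplies $\la_n$ and $r_n$ by that constant, and this does not affect Theorem~\ref{thm:direct}. We therefore assume in this section that $m_0=1$.

\begin{prop}\label{thm:growth} There is an absolute constant $\kappa\in(0,1)$ with the following property. If $n\ge1$, $R_n=\kappa\La_n$ and $f\in\E_n$, then
\begin{align}
|f(z)|&\le(|z|/R_n)^n\|f\|,\quad |z|\le R_n,\label{eq:small}\\
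|f(z)|&\le\exp(n|z|/R_n)\|f\|,\quad z\in\C,\label{eq:large}\\
\|zf\|_{L^2(\mu)}&\ge(R_n/3)\|f\|.\label{eq:conc}
\end{align}
\end{prop}

\begin{proof} It suffices to prove \eqref{eq:small} and \eqref{eq:large} for a polynomial $f$ of norm $1$. Apply Lemma~\ref{thm:key} to $h=f$. Since $\|F\|^2\le2$, we have $|a|\le\sqrt2\,c_n$, and so
$$
\max(1/R,\tau/n)\le C/\La_n.
$$
For a suitable $\kappa$ this means that $R\ge R_n$ and $3\tau\le n/R_n$. Now \eqref{eq:small} follows from Schwarz's lemma and \eqref{eq:large} from \eqref{eq:type}.

By \eqref{eq:small}, the interval $|x|\le R_n/2$ contributes at most one quarter of $\|f\|^2$. This gives \eqref{eq:conc}.
\end{proof}

\begin{prop}\label{thm:gn} For $N\ge n\ge1$ we have
\begin{equation}\label{eq:ratio}
\frac{c_{n+1}}{c_n}\le\frac3{R_n},\qquad \frac{\La_N}{N}\ge\frac{\kappa}{e}\,\frac{\La_n}{n}.
\end{equation}
The function $g_n$ from \eqref{eq:fn} has no zeros in $|z|\le R_n/3$, and
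\begin{equation}\label{eq:loggn}
|\log g_n(z)|\le Cn|z|/R_n,\quad |z|\le R_n/6.
\end{equation}
\end{prop}

\begin{proof} The function $f_{n+1}/z$ belongs to $\E_n$. Its $n$'th coefficient is $c_{n+1}$, and its norm is at most $3/R_n$ by \eqref{eq:conc}. This proves the first inequality. Applying \eqref{eq:large} to $f_N\in\E_n$, and Cauchy's inequality on $|z|=NR_n/n$, we get $c_N\le(en/(NR_n))^N$. This is the second inequality.

Assume that $g_n(w)=0$. Then $w\ne0$, so $\phi=f_n/(z-w)\in\E_n$. The function $z\phi=f_n+w\phi$ lies in $\E_{n+1}$ and is therefore orthogonal to $f_n$. Hence
$$
|w|^2\|\phi\|^2=\|z\phi\|^2+1>(R_n/3)^2\|\phi\|^2,
$$
that is, $|w|>R_n/3$. By \eqref{eq:small} we have $|g_n|\le R_n^{-n}/c_n=\kappa^{-n}$ for $|z|\le R_n$. The Borel--Carath\'eodory inequality for $\log g_n$ on $|z|\le R_n/3$ now gives \eqref{eq:loggn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}] By \eqref{eq:Riesz}, \eqref{eq:ratio} and \eqref{eq:loggn}, we have $c_{n+1}/c_n\to0$ and $g_n\to1$ locally uniformly. So (i) follows from \eqref{eq:TT} and Lemma~\ref{thm:tri}. Then (ii) and (iii) follow from (i), \eqref{eq:Riesz} and \eqref{eq:ratio}.

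By (i), the upper limit in (iv) equals $\alpha_0:=\limsup\log n/\log\La_n$. If $\log P(z)\le|z|^\alpha$ for large $|z|$, then Cauchy's inequality on $|z|=n^{1/\alpha}$ gives $\La_n\ge n^{1/\alpha}/e$ for large $n$. Hence the order is at least $\alpha_0$.

For the converse we need a recurrence relation. Let $k\ge1$. Then $f_k/z\in\E_{k-1}$, and $(f_k/z,f_j)=(f_k,f_j/z)$ for $j\ge1$. This inner product vanishes for $j\ge k+2$. With $\beta_k=c_{k+1}/c_k$ and $\gamma_k=(f_k/z,f_k)$ we obtain
$$
f_k/z=\beta_{k-1}f_{k-1}+\gamma_kf_k+\beta_kf_{k+1},
$$
or equivalently
\begin{equation}\label{eq:recgen}
g_{k-1}=(1-\gamma_kz)g_k-\beta_k^2z^2g_{k+1}.
\end{equation}
The sequences $(\beta_k)$ and $(\gamma_k)$ are bounded by \eqref{eq:conc}.

Fix $\alpha>\alpha_0$, let $t=|z|$ be large, and put $n=\lceil t^\alpha\rceil$. In the rest of the proof $C$ may depend on $\mu$. For $k\ge n$ we have $R_k\ge6k^{1/\alpha}\ge6t$. Thus $\sum_{k\ge n}|f_k(z)|^2\le1$ by \eqref{eq:small}, and $|g_n(z)|,|g_{n+1}(z)|\le e^{Cn}$ by \eqref{eq:loggn}. Running \eqref{eq:recgen} downwards, we get $|g_k(z)|\le(Ct)^{2n}$ for $k<n$. It follows that
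$$
P(z)^2=\sum_{k=0}^\infty|f_k(z)|^2\le\exp(Ct^\alpha\log t),
$$
so the order is at most $\alpha$.
\end{proof}

\begin{ex}{\rm For the log-normal moments $m_n=q^{-n^2/2}$, $0<q<1$, we have $m_{k+2n}=q^{-2n^2}q^{-2nk}m_k$. The shifted problems are thus multiples of dilates of the original one, and $r_n=q^{-2n^2}r_0$. The Stieltjes--Wigert polynomials satisfy $P_k(0)^2=q^k/(q;q)_k$, cf.\ \cite[Section 5]{B:S1}, so $r_0=1/P(0)^2=(q;q)_\infty$. Consequently
$$
\la_n\sim(q;q)_\infty\,q^{-2n^2}.
$$
}
\end{ex}

\begin{rem}{\rm If $\mu$ is determinate with finite index of determinacy, then its Hankel operator differs by a bounded operator from that of an indeterminate problem, see \cite[Section 5]{B:S4}. Corresponding eigenvalues differ by $O(1)$. So (ii) and (iii) of Theorem~\ref{thm:direct} hold in this case as well.
}
\end{rem}

\section{Moment problems obtained from compact Jacobi matrices}

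We now reverse the argument and start from \eqref{eq:recgen} with $\gamma_k=0$. Given $\beta_n\ge0$, $n\ge0$, with $\sum\beta_n^2<\infty$, define
\begin{equation}\label{eq:gdef}
g_n(z)=\sum_I\prod_{j\in I}(-\beta_j^2z^2),\quad n\ge-1.
\end{equation}
The sum is over the finite subsets $I$ of $\{n+1,n+2,\ldots\}$ that contain no two consecutive integers, the empty set included. These are even entire functions, and they are polynomials if $\beta_n=0$ for large $n$. They satisfy
\begin{equation}\label{eq:rec}
g_{n-1}=g_n-\beta_n^2z^2g_{n+1},\qquad
|g_n(z)-1|\le\exp\Big(|z|^2\sum_{j>n}\beta_j^2\Big)-1.
\end{equation}

The $g_n$ are the well-known characteristic functions of compact Jacobi matrices, see \cite{V,S:S}. For $\beta_n=1/(2\sqrt{(n+\nu)(n+\nu+1)})$ they are normalized Bessel functions. Our task is to find conditions under which the functions $z^ng_n$ span the closure of the polynomials in some $L^2(\mu)$.

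The size of $g_n$ on the real line is governed by
$$
u(a)=\begin{cases}\log\dfrac{1+\sqrt{1-4a^2}}{2},&0\le a\le1/2,\\[2mm] \log a,&a\ge1/2.\end{cases}
$$
Note that $u(a)\ge\log a$, and that $u$ decreases on $[0,1/2]$ and increases on $[1/2,\infty)$. The next lemma is a discrete WKB estimate. The quadratic forms in the second half of its proof are variants of the Tur\'an determinants used in \cite{M:N}.

\begin{lem}\label{thm:wkb} There is an absolute constant $x_0$ such that for every non-increasing sequence with $0\le\beta_n\le2/(n+1)$,
$$
\Big|\log\big(|g_{-1}(x)|+|g_0(x)|\big)-\sum_{n=0}^\infty u(\beta_nx)\Big|\le C\log x,\quad x\ge x_0.
$$
\end{lem}

\begin{proof} By truncating and passing to the limit, we may assume that $\beta_n=0$ for large $n$. Fix a large $x$ and write $a_n=\beta_nx$, $g_n=g_n(x)$. Let $m$ be the number of indices with $a_n^2>1/4-x^{-2}$. Then $m\le5x$.

For $n\ge m$ put $q_n^\pm=(1\pm\sqrt{1-4a_n^2})/2$. The sequence $q_n^+=e^{u(a_n)}$ is non-decreasing, $q_n^-$ is non-increasing, and $q_m^+-q_m^-\ge2/x$. The quotients $y_n=g_{n-1}/g_n$ satisfy $y_n=1-q_n^+q_n^-/y_{n+1}$. Downward induction shows that $g_n>0$ and $q_n^+\le y_n\le1$ for $n\ge m$. Moreover,
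$$
q_n^+\le y_{n+1}=q_n^+\,\frac{y_{n+1}-q_n^-}{y_n-q_n^-}\le q_n^+\,\frac{y_{n+1}-q_{n+1}^-}{y_n-q_n^-}.
$$
Taking the product over $n\ge m$, we obtain
\begin{equation}\label{eq:expzone}
1\le g_m\exp\Big(-\sum_{n\ge m}u(a_n)\Big)\le x,\qquad g_m/2\le g_{m-1}\le g_m.
\end{equation}

For $n<m$ put $b_n=\max(a_n^2-1/4,\,x^{-2})^{1/2}$. This is a non-increasing sequence in $[1/x,2x]$. For $v=(v',v'')\in\R^2$ let
$$
Y_n(v)=v'-v''/2+ib_nv''.
$$
Then $|Y_n|$ is a norm, equivalent to $|v'|+|v''|$ within a factor $Cx$. With $v_n=(g_{n-1},g_n)$, the recurrence \eqref{eq:rec} becomes
$$
Y_n(v_n)=(1/2+ib_n)Y_n(v_{n+1})+(1/4+b_n^2-a_n^2)g_{n+1}.
$$
Here $0\le1/4+b_n^2-a_n^2\le2x^{-2}$ and $|g_{n+1}|\le x|Y_n(v_{n+1})|$. Also $|1/2+ib_n|\ge1/2$ and $|1/2+ib_n|=e^{u(a_n)}(1+O(1/x))$. Therefore
$$
|Y_n(v_n)|=e^{u(a_n)}(1+O(1/x))\,|Y_n(v_{n+1})|,
$$
with an absolute constant in the $O$-term. For $n+1<m$ we have $|Y_{n+1}|\le|Y_n|\le(b_n/b_{n+1})|Y_{n+1}|$, and the product of the quotients $b_n/b_{n+1}$ is at most $2x^2$. Since $m\le5x$, it follows that
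$$
\log(|g_{-1}|+|g_0|)=\sum_{n<m}u(a_n)+\log(|g_{m-1}|+|g_m|)+O(\log x).
$$
Together with \eqref{eq:expzone} this proves the lemma.
\end{proof}

\begin{defn}\label{thm:adm} A function $\rho$ on $[0,\infty)$ is admissible if $\rho=\sigma\theta$, where $\sigma$ and $\theta$ are continuous and
\begin{itemize}
\item $\sigma$ is convex, $\sigma(0)=0$, $\sigma(s)>0$ for $s>0$, and $\sigma(s)/s\to\infty$;
\item $\theta$ is positive and non-decreasing.
\end{itemize}
\end{defn}

For such a function $\rho(s)/s$ is non-decreasing, so $\rho$ is strictly increasing. The next lemma lets us approximate $\rho$ by functions that give finite Jacobi matrices, without increasing the sum in Lemma~\ref{thm:wkb} by more than $O(\log x)$.

\begin{lem}\label{thm:pot} Let $\rho$ be admissible with $\rho(s)\ge s$. For small $\eps>0$ there are non-decreasing functions $\rho_\eps\ge\rho$, equal to $\infty$ for large $s$, such that $\rho_\eps\to\rho$ pointwise as $\eps\to0$, and
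$$
V_\eps(x):=\int_0^\infty u\Big(\frac{x}{\rho_\eps(s)}\Big)ds\le V(x):=\int_0^\infty u\Big(\frac{x}{\rho(s)}\Big)ds,\quad x>0.
$$
Moreover, $V(x)/\log x\to\infty$ as $x\to\infty$.
\end{lem}

\begin{proof} Let $L_\eps$ be the maximum of $s-\eps\sigma(s)$, and let $s_\eps$ be the first point where it is attained. Then $0<L_\eps<s_\eps$ for small $\eps$, and $L_\eps\to\infty$ as $\eps\to0$. Put
$$
\psi(s)=\begin{cases}s-\eps\sigma(s),&s\le s_\eps,\\ L_\eps,&s\ge s_\eps,\end{cases}
\qquad \phi(s)=s-\psi(s).
$$
Define $\rho_\eps(\psi(s))=\rho(s)$ for $0\le s<s_\eps$, and $\rho_\eps=\infty$ on $[L_\eps,\infty)$. Since $\psi(s)\le s$ and $\psi(s)\to s$ as $\eps\to0$, we have $\rho_\eps\ge\rho$ and $\rho_\eps\to\rho$. A change of variables gives
$$
V_\eps(x)=\int_0^\infty u\Big(\frac x{\rho(s)}\Big)d\psi(s),\qquad
V(x)-V_\eps(x)=\int_0^\infty u(x/t)\,d\nu(t),
$$
where $\nu=\phi\circ\rho^{-1}$ is continuous and non-decreasing, and $0\le\nu(t)\le t$.

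We claim that $\nu(t)/t$ is non-increasing. Since $\nu(\rho(s))/\rho(s)=\phi(s)/(\sigma(s)\theta(s))$, it is enough to show that $\sigma/\phi$ is non-decreasing. On $(0,s_\eps]$ this quotient equals $1/\eps$. For $s>s_\eps$,
$$
\frac{\sigma(s)}{\phi(s)}-\frac1\eps=\frac{\sigma(s)-(s-L_\eps)/\eps}{s-s_\eps}\cdot\frac{s-s_\eps}{s-L_\eps}.
$$
Both factors are non-negative and non-decreasing, because the first numerator is convex, non-negative, and vanishes at $s_\eps$. This proves the claim.

Integration by parts gives
$$
V(x)-V_\eps(x)=\int_0^\infty\frac{\nu(t)}t\,k(t)\,dt,\qquad
k(t)=\begin{cases}1,&t<2x,\\ 1-\dfrac t{\sqrt{t^2-4x^2}},&t>2x.\end{cases}
$$
The function $k$ is negative for $t>2x$, and $\int_0^\infty k(t)\,dt=0$. Hence
$$
V(x)-V_\eps(x)=\int_0^\infty\Big(\frac{\nu(t)}t-\frac{\nu(2x)}{2x}\Big)k(t)\,dt\ge0.
$$

Finally, for fixed $\eps$ and $x\ge\rho(s_\eps)$ we have $V_\eps(x)=L_\eps\log x+\mathrm{const}$. Thus $\liminf V(x)/\log x\ge L_\eps$ for every small $\eps$.
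\end{proof}

We also need a basic fact about de Branges spaces, \cite[Section 19]{dB}. Let $a,b$ be real entire functions such that $E=a-ib$ has no real zeros and $|E(\bar z)|<|E(z)|$ for $\im z>0$. Let $\mathcal H(E)$ consist of the entire functions $f$ for which $f(z)/E(z)$ and $\overline{f(\bar z)}/E(z)$ belong to the Hardy space $H^2$ of the upper half-plane. With the norm of $L^2(dx/(\pi|E|^2))$, this is a Hilbert space with reproducing kernel
\begin{equation}\label{eq:dB}
\frac{b(z)a(\bar w)-a(z)b(\bar w)}{z-\bar w}.
\end{equation}

\begin{thm}\label{thm:model} Let $\rho$ be admissible with $\rho(s)\ge s$. Let $(c_n)$ be a positive sequence such that $\beta_n=c_{n+1}/c_n$ satisfies
\begin{equation}\label{eq:window}
\rho(n+\tfrac12)\le1/\beta_n\le\rho(n+\tfrac32),\quad n\ge0.
\end{equation}
Define $g_n$ by \eqref{eq:gdef}, and put
$$
f_n(z)=c_nz^ng_n(z),\qquad E(z)=c_0\big(g_{-1}(z)-izg_0(z)\big).
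$$
Then $d\mu=dx/(\pi|E(x)|^2)$ is a symmetric measure with moments of all orders. It is indeterminate, and $(f_n)_{n\ge0}$ is an orthonormal basis of the corresponding space $\E$. In particular $r_n=c_n^{-2}$.
\end{thm}

\begin{proof} We can write $\beta_n=1/\rho(\xi_n)$ with $\xi_n\in[n+\frac12,n+\frac32]$. So $(\beta_n)$ is non-increasing and $\beta_n\le2/(n+1)$.

\medskip
{\it Step 1: $(f_n)$ is an orthonormal basis of $\mathcal H(E)$.} Put $a=c_0g_{-1}$ and $b=c_0zg_0$. By \eqref{eq:rec},
\begin{equation}\label{eq:jac}
f_0/z=a/z+\beta_0f_1,\qquad f_n/z=\beta_{n-1}f_{n-1}+\beta_nf_{n+1},\quad n\ge1.
\end{equation}
The usual Christoffel--Darboux summation shows that $\sum_nf_n(z)f_n(\bar w)$ equals \eqref{eq:dB}. In particular
\begin{equation}\label{eq:HB}
|E(z)|^2-|E(\bar z)|^2=4\im z\sum_{n=0}^\infty|f_n(z)|^2>0,\quad \im z>0.
\end{equation}
A real zero of $E$ would be a non-zero common zero of all the $g_n$, which is impossible since $g_n\to1$. Thus $\mathcal H(E)$ is defined and has the kernel $\sum_nf_n(z)\overline{f_n(w)}$. By triangularity, no non-trivial $\ell^2$-combination of the $f_n$ vanishes. They therefore form an orthonormal basis.

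\medskip
{\it Step 2: $\mathcal H(E)$ contains the polynomials.} Let $\rho_\eps$ be as in Lemma~\ref{thm:pot}, and put $\beta_n^\eps=1/\rho_\eps(\xi_n)$. We include $\eps=0$ by letting $\rho_0=\rho$ and $V_0=V$. For $x\ge x_0$, the function $s\mapsto u(x/\rho_\eps(s))$ has total variation at most $C\log x$ on $[1/2,\infty)$. Its integral over $(0,1/2)$ is at most $C\log x$ in modulus. Hence
\begin{equation}\label{eq:sumint}
\Big|\sum_{n=0}^\infty u(\beta_n^\eps x)-V_\eps(x)\Big|\le C\log x.
\end{equation}
With $\eps=0$, Lemma~\ref{thm:wkb} gives
\begin{equation}\label{eq:Elow}
|E(x)|\ge c_0|x|^{-C}e^{V(|x|)},\quad |x|\ge x_0.
\end{equation}
By Lemma~\ref{thm:pot}, $\mu$ has moments of all orders. It is symmetric because $g_{-1}$ and $g_0$ are even.

If we replace $\beta_n$ by $0$ for $n\ge N$, then $E$ becomes a polynomial for which \eqref{eq:HB} still holds. This polynomial has no zeros in the upper half-plane, so its modulus is non-decreasing on vertical half-lines there. Letting $N\to\infty$, we get $|E(x+iy)|\ge|E(x)|$ for $y\ge0$. Thus $1/E$ is bounded in the upper half-plane. For any polynomial $p$, the function $p/E$ is then in the Smirnov class and has boundary values in $L^2(\R)$, so it belongs to $H^2$.

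\medskip
{\it Step 3: the polynomials are dense in $\mathcal H(E)$.} For $\eps>0$ let $g_n^\eps$ be the polynomials \eqref{eq:gdef} formed with $(\beta_j^\eps)$. Since $\beta_j^\eps\le\beta_j$ and $\beta_j^\eps\to\beta_j$, we have $g_n^\eps\to g_n$ locally uniformly as $\eps\to0$.

Fix $n$, and let $\eps$ be so small that $\beta_j^\eps\ge\beta_j/2$ for $j<n$. We apply Lemma~\ref{thm:wkb} to the sequence $(\beta_{n+j}^\eps)_{j\ge0}$, and use $u(\beta_j^\eps x)\ge\log(\beta_jx/2)$ for $j<n$. By \eqref{eq:sumint}, Lemma~\ref{thm:pot} and \eqref{eq:Elow},
$$
|x^ng_n^\eps(x)|\le K_n|x|^Ce^{V_\eps(|x|)}\le K_n'|x|^{d-1}|E(x)|,\quad |x|\ge x_0.
$$
Here $K_n,K_n'$ do not depend on $\eps$, and $d$ is an absolute positive integer. By dominated convergence, for each $n\ge d$ the polynomials $c_nz^{n-d}g_n^\eps$ tend to $f_n/z^d$ in $L^2(\mu)$.

Let $J$ be the bounded Jacobi matrix with zero diagonal and off-diagonal entries $\beta_n$. By \eqref{eq:jac} we have $f_n/z^d=\sum_j(J^d)_{nj}f_j$ for $n\ge d$. So if $\sum h_jf_j$, with $h\in\ell^2$, is orthogonal to the polynomials, then
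$$
(J^dh)_n=0,\quad n\ge d.
$$
The vector $v=J^{d-1}h\in\ell^2$ then satisfies $\beta_nv_{n+1}=-\beta_{n-1}v_{n-1}$ for $n\ge d$. As $(\beta_n)$ is non-increasing, $|v_{n+1}|\ge|v_{n-1}|$, which forces $v_n=0$ for $n\ge d-1$. Repeating this argument $d$ times in all, we find $h=0$.

Thus $\mathcal H(E)$ is the closure of the polynomials in $L^2(\mu)$. Evaluation at $i$ is bounded on it, so $P(i)<\infty$ and $\mu$ is indeterminate. Finally, $(f_n)$ is the basis \eqref{eq:fn}, which gives $r_n=c_n^{-2}$.
\end{proof}

\section{Hankel operators with prescribed eigenvalues}

Theorem~\ref{thm:model} prescribes $r_n$, and hence prescribes $\la_n$ up to a factor $1+o(1)$. We remove this factor by a fixed point argument. The condition on the target sequence $(\ell_n)$ is
\begin{equation}\label{eq:H}
e^{1/(20k)}\rho(k-\tfrac12)\le(\ell_k/\ell_{k-1})^{1/2}\le e^{-1/(20k)}\rho(k+\tfrac12).
\end{equation}
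For admissible $\rho$ it holds in particular when $(\ell_k/\ell_{k-1})^{1/2}=\rho(k)$, because $\rho(s)/s$ is non-decreasing.

\begin{thm}\label{thm:exact} There is an absolute constant $A\ge1$ with the following property. Let $\rho$ be admissible with $\rho(s)\ge As$, and let $\ell_n>0$ satisfy \eqref{eq:H} for all $k\ge1$. Then there is a symmetric indeterminate measure for which $\la_n=\ell_n$ for all $n\ge0$.
\end{thm}

\begin{proof} The set $X$ of real sequences $t=(t_n)$ with $|t_n|\le1/(40(n+1))$ is convex, and it is compact in the product topology. For $t\in X$ put
$$
c_n=\ell_n^{-1/2}e^{t_n},\qquad \beta_n=c_{n+1}/c_n.
$$
Since $|t_{k-1}-t_k|\le1/(20k)$, condition \eqref{eq:H} implies \eqref{eq:window}. Theorem~\ref{thm:model} gives a symmetric indeterminate measure $\mu_t$. Its Hankel operator has the eigenvalues $s_n(t)^{-2}$, where $s_n(t)$ are the singular values of the matrix $T(t)=G\diag(c_n)$ of Lemma~\ref{thm:tri}.

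We have $\beta_n\le2/(A(n+1))$. By \eqref{eq:rec}, the numbers $\eta_n$ and $\zeta_n$ of Lemma~\ref{thm:tri} are at most $C/(A^2(n+1))$. If $A$ is large, then $\|G^{-1}\|\le2$, and \eqref{eq:sing} yields
$$
\Big|\log\frac{c_n}{s_n(t)}\Big|\le\frac{C}{A^2(n+1)^2}\le\frac1{40(n+1)}.
$$
So $\Phi(t)=\big(\log(c_n/s_n(t))\big)_{n\ge0}$ defines a map of $X$ into itself.

By dominated convergence in \eqref{eq:gdef}, each column of $T(t)$ depends continuously on $t$. The $n$'th column has norm at most $C\ell_n^{-1/2}$, and these bounds are square summable. Hence $t\mapsto T(t)$ is continuous in the Hilbert--Schmidt norm, and $\Phi$ is continuous. By the Schauder--Tychonoff theorem $\Phi$ has a fixed point $t$. For this $t$ we have $s_n(t)=c_ne^{-t_n}=\ell_n^{-1/2}$ for all $n$.
\end{proof}

\begin{cor}\label{thm:event} Assume that $\rho=\sigma\theta$ on some half-line $[s_0,\infty)$, where $\sigma,\theta$ are positive and continuous, $\sigma$ is convex with $\sigma(s)/s\to\infty$, and $\theta$ is non-decreasing. If \eqref{eq:H} holds for large $k$, then $(\ell_n)$ is realizable by a symmetric measure.
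\end{cor}

\begin{proof} Let $\sigma'$ be the right derivative. The function $\sigma(s)-s\sigma'(s)$ is non-increasing. It is eventually negative, since otherwise $\sigma(s)/s$ would be non-increasing. So we can choose an integer $N$ such that $\sigma'(N)\ge\sigma(N)/N$, $\rho(N)\ge AN$, and \eqref{eq:H} holds for $k>N$.

On $[0,N]$ redefine $\sigma(s)$ as $s\sigma(N)/N$ and $\theta(s)$ as $\theta(N)$. Then $\rho$ is admissible and $\rho(s)\ge As$. Redefine $\ell_{N-1},\ldots,\ell_0$ so that $\ell_k/\ell_{k-1}=\rho(k)^2$ for $k\le N$. Now \eqref{eq:H} holds for all $k\ge1$, and Theorem~\ref{thm:exact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}] For (i), interpolate $(\sigma_n)$ and $(\theta_n)$ linearly and apply Corollary~\ref{thm:event}. In (ii) the condition is sufficient by (i) with $\theta_n=1$, and it is necessary by Theorem~\ref{thm:direct}(ii).
\end{proof}

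\begin{ex}{\rm Assume that $\ell_{n+1}\ell_{n-1}\ge(1+\alpha/n)\ell_n^2$ for large $n$, where $\alpha>2$. For $1<\gamma<\alpha/2$ the sequence $\rho_n/n^\gamma$ is eventually increasing, so $(\ell_n)$ is realizable. The sequence $\ell_n=(n!)^2$ satisfies the inequality with $\alpha=2$ and is not realizable.

The sequence $\ell_n=\prod_{k=1}^n(k\log(k+1))^2$ is realizable. For the corresponding moment problem $\sum\la_n^{-1/(2n)}=\infty$, although $\sum m_{2n}^{-1/(2n)}<\infty$ by Carleman's theorem.
}
\end{ex}

The next corollary shows that Theorem~\ref{thm:BS} is best possible. It also shows that, in the doubling case, Theorem~\ref{thm:BS} and Theorem~\ref{thm:direct}(iii) are the only restrictions on the size of $\la_n^{1/(2n)}$. We write $\asymp$ for equality up to factors that are bounded above and away from zero.

\begin{cor} Let $(t_n)_{n\ge1}$ be positive with $t_n/n\to\infty$.

(i) There is an indeterminate moment sequence with $\la_n^{1/(2n)}\le t_n$ for large $n$.

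(ii) Assume that $t_{2n}/t_n$ is bounded. There is an indeterminate moment sequence with $\la_n^{1/(2n)}\asymp t_n$ if and only if $t_n/n\asymp\max_{k\le n}t_k/k$.
\end{cor}

\begin{proof} Let $T_n$ be any positive non-decreasing unbounded sequence. Then $\rho_n=T_1+\cdots+T_n$ is convex and $\rho_n/n\to\infty$, so $\ell_n=(\rho_1\cdots\rho_n)^2$ is realizable. Moreover $\ell_n^{1/(2n)}\le\rho_n\le nT_n$. For (i) take $T_n=\inf_{k\ge n}t_k/k$.

In (ii), necessity follows from Theorem~\ref{thm:direct}(iii). For sufficiency take $T_n=\max_{k\le n}t_k/k$. Then $T_{2n}/T_n$ is bounded, so $\rho_n\asymp nT_n\asymp t_n$ and $\rho_{2n}/\rho_n$ is bounded. Hence there are $\delta,p>0$ with $\rho_k\ge\delta(k/n)^p\rho_n$ for $k\le n$. It follows that $\ell_n^{1/(2n)}\asymp\rho_n\asymp t_n$.
\end{proof}

\begin{rem}\label{thm:irreg}{\rm The condition $\ell_{n+1}/(n^2\ell_n)\to\infty$ alone does not imply realizability, even for log-convex sequences. Let $N_k=2^{3^k}$, and put $\rho_n=kN_k$ for $N_{k-1}<n\le N_k$, $k\ge1$. Let $\rho_1=\rho_2=1$ and $\ell_n=(\rho_1\cdots\rho_n)^2$. Then $(\rho_n)$ is non-decreasing and $\rho_n/n\to\infty$. However, $\ell_n^{1/(2n)}/n$ is at least $\frac12\sqrt{N_{k-1}}$ for $n=2N_{k-1}$, and at most $k$ for $n=N_k$. This contradicts Theorem~\ref{thm:direct}(iii).
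}
\end{rem}

We finally consider moment sequences that are indeterminate in the sense of Stieltjes, i.e., that have more than one representing measure on $[0,\infty)$.

\begin{thm}\label{thm:Stieltjes} For every Stieltjes indeterminate moment sequence,
$$
\la_{n+1}/(n^4\la_n)\to\infty.
$$
Conversely, let $\ell_n>0$ be such that $(\ell_n/\ell_{n-1})^{1/4}$ is convex for large $n$ and $\ell_{n+1}/(n^4\ell_n)\to\infty$. Then there is a Stieltjes indeterminate moment sequence with $\la_n=\ell_n$ for all large $n$.
\end{thm}

\begin{proof} The map $x\mapsto x^2$ gives a bijection from symmetric measures $\mu$ to measures $\widetilde\mu$ on $[0,\infty)$. The measure $\mu$ is indeterminate if and only if $\widetilde\mu$ is Stieltjes indeterminate, see \cite{Ch}. Assume that this is the case.

The Hankel operator of $\mu$ is the orthogonal sum of an even and an odd part, and the even part is the Hankel operator of $\widetilde\mu$. By symmetry $r_n(\widetilde\mu)=r_{2n}(\mu)$, so Theorem~\ref{thm:direct}(i) gives $\la_n(\widetilde\mu)\sim\la_{2n}(\mu)$. Now $\la_n(\widetilde\mu)$ is one of the numbers $\la_k(\mu)$, and $\la_{k+1}(\mu)/\la_k(\mu)\to\infty$. Therefore
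\begin{equation}\label{eq:even}
\la_n(\widetilde\mu)=\la_{2n}(\mu)\quad\mbox{for large }n.
\end{equation}
The first assertion now follows from Theorem~\ref{thm:direct}(ii).

For the converse put $\tau_n=(\ell_n/\ell_{n-1})^{1/4}$, and let $\rho$ be piecewise linear with nodes $\rho(2n-\frac12)=\tau_n$. For large $s$ this function is convex and $\rho(s)/s$ increases to $\infty$. Define
$$
\widehat\ell_{2n}=\ell_n,\qquad \widehat\ell_{2n-1}=\ell_{n-1}\tau_n^2e^{-1/(5n)}.
$$
Then $(\widehat\ell_k/\widehat\ell_{k-1})^{1/2}$ equals $\tau_ne^{-1/(10n)}$ for $k=2n-1$, and $\tau_ne^{1/(10n)}$ for $k=2n$. For large $n$ we have
$$
\rho(2n-\tfrac32)\le\tau_ne^{-1/(2n)},\qquad \rho(2n+\tfrac12)\ge\tau_ne^{1/(2n)},
$$
so $(\widehat\ell_k)$ satisfies \eqref{eq:H} for large $k$. By Corollary~\ref{thm:event} it is realized by a symmetric measure $\mu$. By \eqref{eq:even}, the measure $\widetilde\mu$ has the required eigenvalues.
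\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} N.~I.~Akhiezer, {\it The Classical Moment Problem and Some Related Questions in Analysis}. Oliver and Boyd, Edinburgh, 1965.

\bibitem{B:T} B.~Beckermann and A.~Townsend, {\it On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. {\bf 38} (2017), 1227--1248.

\bibitem{B:C:I} C.~Berg, Y.~Chen and M.~E.~H.~Ismail, {\it Small eigenvalues of large Hankel matrices: the indeterminate case}, Math. Scand. {\bf 91} (2002), 67--81.

\bibitem{B:P} C.~Berg and H.~L.~Pedersen, {\it On the order and type of the entire functions associated with an indeterminate Hamburger moment problem}, Ark. Mat. {\bf 32} (1994), 1--11.

\bibitem{B:S1} C.~Berg and R.~Szwarc, {\it The smallest eigenvalue of Hankel matrices}, Constr. Approx. {\bf 34} (2011), 107--133.

\bibitem{B:S2} C.~Berg and R.~Szwarc, {\it On the order of indeterminate moment problems}, Adv. Math. {\bf 250} (2014), 105--143.

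\bibitem{B:S3} C.~Berg and R.~Szwarc, {\it Closable Hankel operators and moment problems}, Integral Equations Operator Theory {\bf 92} (2020), no.~1.

\bibitem{B:S4} C.~Berg and R.~Szwarc, {\it Self-adjoint operators associated with Hankel moment matrices}, J. Funct. Anal. {\bf 283} (2022), 109674.

\bibitem{dB} L.~de Branges, {\it Hilbert Spaces of Entire Functions}. Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{Ch} T.~S.~Chihara, {\it Indeterminate symmetric moment problems}, J. Math. Anal. Appl. {\bf 85} (1982), 331--346.

\bibitem{G:P} P.~G\'erard and A.~Pushnitski, {\it An inverse problem for self-adjoint positive Hankel operators}, Int. Math. Res. Not. (2015); arXiv:1401.2042.

\bibitem{L} M.~S.~Liv\v{s}ic, {\it On some questions concerning the determinate case of Hamburger's moment problem}, Mat. Sb. {\bf 6} (1939), 293--306.

\bibitem{M:N} A.~M\'at\'e and P.~Nevai, {\it Orthogonal polynomials and absolutely continuous measures}, in: Approximation Theory IV, Academic Press, New York, 1983, 611--617.

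\bibitem{M:P:T} A.~V.~Megretskii, V.~V.~Peller and S.~R.~Treil, {\it The inverse spectral problem for self-adjoint Hankel operators}, Acta Math. {\bf 174} (1995), 241--309.

\bibitem{P:R:W} R.~Pruckner, R.~Romanov and H.~Woracek, {\it Bounds on order of indeterminate moment sequences}, Constr. Approx. {\bf 46} (2017), 199--225.

\bibitem{P:T} A.~Pushnitski and S.~Treil, {\it Inverse spectral problems for positive Hankel operators}, arXiv:2503.22189.

\bibitem{S:S} F.~\v{S}tampach and P.~\v{S}\v{t}ov\'{\i}\v{c}ek, {\it Orthogonal polynomials associated with Coulomb wave functions}, J. Math. Anal. Appl. {\bf 419} (2014), 231--254.

\bibitem{V} W.~Van Assche, {\it Compact Jacobi matrices: from Stieltjes to Krein and $M(a,b)$}, arXiv:math/9510214.

\bibitem{Y} D.~R.~Yafaev, {\it Unbounded Hankel operators and moment problems}, Integral Equations Operator Theory {\bf 85} (2016), 289--300.

\end{thebibliography}

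\end{document}
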